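\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\DeclareMathOperator{\FBL}{FBL}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Subl}{Subl}
\DeclareMathOperator{\Ideal}{Ideal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hit}{Hit}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sig}{\boldsymbol\Sigma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal translations between codings]{Optimal translations between Polish spaces of separable Banach lattices}
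\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 03E15, 46B04, 54B20}
\keywords{Banach lattice, free Banach lattice, Wijsman topology, Borel rank, strict monotonicity}

\begin{document}
\begin{abstract}
Separable real Banach lattices can be coded by closed ideals of
$\FBL[\ell_1]$ or by closed sublattices of $C(\Delta;L_1)$. Niwi\'nski
translated sublattice codes into ideal codes continuously, and ideal codes
into sublattice codes by a $\Sig^0_4$-measurable map. We construct an
injective $\Sig^0_2$-measurable reverse translation and prove that it is
optimal: for every $n\ge1$, some isometry-invariant class is $\Sig^0_n$ in
the sublattice coding and $\Sig^0_{n+1}$-complete in the ideal coding. The
loss is caused by the ambient lattice. We build another universal lattice
for which both translations are topological embeddings, so that all Borel
ranks agree. As applications, we show that strict monotonicity is complete
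coanalytic and answer a question of C\'uth, Dole\v zal, Doucha, and Kurka
on codings of Banach spaces.
\end{abstract}
\maketitle

\section{Introduction}

A class of separable structures acquires a Borel rank only after a Polish
space of codes has been chosen, and it is natural to ask how much the choice
matters. For Banach spaces, Godefroy and Saint-Raymond~\cite{GS} introduced
admissible topologies on Bossard's space of subspaces~\cite{Bossard}, and
C\'uth, Dole\v zal, Doucha, and Kurka~\cite{CDDK1} compared them with spaces
of norms and pseudonorms. For Banach lattices, coding by sublattices goes
back to Tursi~\cite{TursiThesis}, and coding by kernels is part of Kania's
framework~\cite{Kania}. These two codings were compared by
Niwi\'nski~\cite{Niw}, whose work is our starting point.

Let $\Subl(E)$ and $\Ideal(E)$ be the Polish spaces of closed sublattices and
closed ideals of a separable Banach lattice $E$. They carry the Wijsman
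topology of the norm unless another topology is named. Call $E$
\emph{universal} if every separable Banach lattice embeds into it lattice
isometrically. By Leung, Li, Oikhberg, and Tursi~\cite{LLOT}, the lattice
\[
 \cC=C(\Delta;L_1),\qquad \Delta=\{0,1\}^{\N},\quad L_1=L_1(0,1),
\]
is universal. Every separable Banach lattice is also a quotient of the free
Banach lattice $P=\FBL[\ell_1]$. A sublattice codes itself, and
$J\in\Ideal(P)$ codes $P/J$. A \emph{translation} is a map between coding
spaces which preserves the coded lattice up to lattice isometry. A class of
lattices is \emph{invariant} if it is closed under lattice isometries.

For each separable $E$, Niwi\'nski constructs a translation
$\Psi_E\colon\Subl(E)\to\Ideal(P)$ which is a topological
embedding~\cite[Theorem~6.2]{Niw}. In the other direction he obtains a
translation $\Ideal(P)\to\Subl(\cC)$ which is $\Sig^0_4$-measurable, meaning
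that preimages of open sets are $\Sig^0_4$~\cite[Theorem~6.5]{Niw}. This
leaves undecided whether the two codings assign the same Borel ranks. We
settle the matter, beginning with a better reverse translation.

\begin{maintheorem}\label{A}
Let $E$ be a universal separable Banach lattice, and give $\Subl(E)$ any
admissible topology. There is an injective $\Sig^0_2$-measurable translation
$\Ideal(P)\to\Subl(E)$. Hence an invariant class which is $\Sig^0_\alpha$ in
$\Subl(E)$ is $\Sig^0_{1+\alpha}$ in $\Ideal(P)$.
\end{maintheorem}

As in~\cite{Niw}, we represent a quotient over a compact set of positive
functionals. We arrange that these sets vary continuously, and use their
convexity to retract onto them continuously. The same argument answers
\cite[Question~2]{CDDK1} for Banach spaces; see
Corollary~\ref{cor:banach}.

Since $1+\alpha=\alpha$ for $\alpha\ge\omega$, the two codings agree at all
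infinite levels. One would hope for a continuous reverse translation, which
would give agreement at the finite levels too. In fact agreement fails at
every one of them.

\begin{maintheorem}\label{B}
For every integer $n\ge1$ there is an invariant class which is $\Sig^0_n$ in
$\Subl(\cC)$ and $\Sig^0_{n+1}$-complete in $\Ideal(P)$. In particular, no
translation $\Ideal(P)\to\Subl(\cC)$ is continuous, and both bounds in
Theorem~\ref{A} are optimal.
\end{maintheorem}

The proof rests on a splitting problem for positive vectors. Its value is an
infimum over the coded lattice, and can jump upwards in a limit of ideal
codes. In $\cC$, such a jump would be detected by the distance to a single
vector. This is a feature of the norm of $\cC$, and it can be removed.

\begin{maintheorem}\label{C}
There are a universal separable Banach lattice $\mathcal E$ and a translation
$\Ideal(P)\to\Subl(\mathcal E)$ which is a topological embedding. Moreover,
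every universal separable Banach lattice $E$, including $\cC$, has a complete
compatible metric for whose Wijsman topology there are continuous
translations between $\Ideal(P)$ and $\Subl(E)$ in both directions.
\end{maintheorem}

Thus the codes of any invariant class in $\Ideal(P)$ and in
$\Subl(\mathcal E)$ reduce continuously to each other. Together,
Theorems~\ref{B} and~\ref{C} show that Borel ranks can depend both on the
universal lattice and on the admissible topology.

Finally, we answer the first question of \cite[Problem~8.13]{Niw}. A Banach
lattice is \emph{strictly monotone} if $0<y\le x$ implies $\|x-y\|<\|x\|$.

\begin{maintheorem}\label{D}
Strict monotonicity is complete coanalytic in $\Ideal(P)$ and in $\Subl(E)$
for every universal separable Banach lattice $E$.
\end{maintheorem}

Section~\ref{sec:prelim} contains the background.
Sections~\ref{sec:A}, \ref{sec:B}, and~\ref{sec:C} prove
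Theorems~\ref{A}, \ref{B}, and~\ref{C}, respectively.
Section~\ref{sec:D} proves Theorem~\ref{D} and states what remains open.

\section{Descriptive and Banach-lattice preliminaries}\label{sec:prelim}

All spaces are real, and $B_X$ is the closed unit ball of $X$. We
follow~\cite{Kechris} for descriptive set theory and~\cite{Schaefer} for
Banach lattices. Completeness refers to continuous reductions from
zero-dimensional Polish spaces. We use Kakutani's representation theorems,
and the fact that every separable AL-space embeds lattice isometrically
into $L_1$.

The \emph{Wijsman topology} on the non-empty closed subsets of a metric space
$(X,d)$ is generated by the functions $F\mapsto d(x,F)$, $x\in X$. If
$F_n\to F$, every point of $F$ is therefore a limit of points $x_n\in F_n$.
For open $U\subseteq X$, let $\Hit(U)=\{F:F\cap U\ne\varnothing\}$. A Polish
topology on the hyperspace is \emph{admissible} if all sets $\Hit(U)$ are
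open and some subbase consists of countable unions of sets
$\Hit(U)\setminus\Hit(V)$, with $U,V$ open. The Wijsman topology of a Polish
metric space is admissible~\cite[Section~2]{Niw}. For every admissible
topology on the closed subspaces of a separable Banach space $X$, there are
continuous maps $f_n$ into $X$ such that $\{f_n(Y):n\in\N\}$ is a dense
subset of $Y$ for each subspace $Y$; see \cite[Theorem~4.1]{GS} and
\cite[Theorem~4.3]{Niw}.

It is convenient to enlarge the ideal coding. For a separable Banach lattice
$G\ne\{0\}$, let $N(G)$ be the set of lattice seminorms $\nu\le\|\cdot\|_G$.
With pointwise convergence it is compact and metrisable. We let $\nu$ code
the Banach lattice $G_\nu$ obtained by completing $G/\ker\nu$. By the
definition of the Wijsman topology,
\begin{equation}\label{eq:ideal-seminorm}
 \Ideal(G)\longrightarrow N(G),\qquad J\longmapsto\dist(\cdot,J),
\end{equation}
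is a topological embedding, and the image of $J$ codes $G/J$.

The following lemma is implicit in the proof of \cite[Theorem~6.2]{Niw}.

\begin{lemma}\label{lem:generators}
Let $\Xi$ be a metrisable space, $W$ a Banach lattice, and
$u_n\colon\Xi\to W$ continuous for $n\in\N$. Let $Y_\xi$ be the closed
sublattice generated by the vectors $u_n(\xi)$. There is a continuous map
$f\colon\Xi\to\Ideal(P)$ with $P/f(\xi)$ lattice isometric to $Y_\xi$ for
every $\xi$.
\end{lemma}

\begin{proof}
Enumerate the rational lattice polynomials in the $u_n$ and compose them with
the radial retraction onto $B_W$. We get continuous maps $v_n$ whose values
at $\xi$ are dense in $B_{Y_\xi}$. Let $Q_\xi\colon P\to Y_\xi$ be the
contractive lattice homomorphism sending the $n$th free generator to
$v_n(\xi)$. Density makes it a metric quotient map \cite[Lemma~3.1]{Niw}, so
$f(\xi)=\ker Q_\xi$ codes $Y_\xi$ and $\dist(z,f(\xi))=\|Q_\xi z\|$. This is
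continuous in $\xi$ when $z$ is a lattice polynomial in the generators, and
hence for all $z\in P$ by uniform approximation.
\end{proof}

\section{Continuous families of representations}\label{sec:A}

Fix a separable Banach lattice $G\ne\{0\}$ and a dense sequence
$(x_k)_{k\ge1}$ in $B_G$. Let $M$ be the positive part of $B_{G^*}$, with the
weak-star topology.

The next lemma is a variant of \cite[Proposition~2.1]{LLOT}. In~\cite{Niw}
that representation is applied to a larger lattice containing $G$, whereas we
need it for $G$ itself. We use the theorem of Blackwell and
Dubins~\cite{BD}: to each Borel probability $m$ on a Polish space one can
assign a random variable $\zeta_m$ on $(0,1)$ with law $m$, so that
$m_n\to m$ weakly implies $\zeta_{m_n}\to\zeta_m$ almost everywhere.

\begin{lemma}\label{lem:pointwise}
There is a lattice homomorphism $T\colon G\to C(M;L_1)$ such that
$\|(Tx)(\varphi)\|_1=\varphi(|x|)$ for all $x\in G$ and $\varphi\in M$.
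\end{lemma}

\begin{proof}
Put $e=\sum_k2^{-k}|x_k|$. In the principal ideal of $e$, equipped with its
order-unit norm, let $V$ be the closed sublattice generated by $e$ and the
$x_k$. It is a separable AM-space with unit, so we may write $V=C(K)$, with
$K$ compact metrisable and $e=\mathbf1$. Also, $V$ is dense in $G$.

Each $\varphi\in M$ restricts to a positive measure on $K$ of mass
$\varphi(e)\le1$. Add to $K$ an isolated point of mass $1-\varphi(e)$, and
extend the functions of $V$ by zero there. This gives a probability
$m(\varphi)$ which depends weakly continuously on $\varphi$. For $x\in V$ set
\[
 (Tx)(\varphi)=x\circ\zeta_{m(\varphi)}.
\]
By bounded convergence, $Tx\in C(M;L_1)$. The map $T$ is a lattice
homomorphism on $V$ and satisfies the norm identity. It is thus isometric for
the norm of $G$, and its continuous extension is as required.
\end{proof}

\begin{proposition}\label{prop:family}
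There are lattice homomorphisms $A_\nu\colon G\to\cC$, for $\nu\in N(G)$,
such that:
\begin{enumerate}
\item[(i)] $\|A_\nu x\|=\nu(x)$ for all $x\in G$;
\item[(ii)] $\nu\mapsto A_\nu x$ is norm-continuous for every $x\in G$;
\item[(iii)] the sublattices $\overline{A_\nu(G)}$ are pairwise distinct.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $K_\nu=\{\varphi\in M:\varphi(x)\le\nu(x)\text{ for all }x\in G\}$ is
non-empty, compact, and convex. Its support function is
\begin{equation}\label{eq:support}
 \max_{\varphi\in K_\nu}\varphi(x)=\nu(x^+)\qquad(x\in G).
\end{equation}
Indeed, $\varphi(x)\le\varphi(x^+)\le\nu(x^+)$ on $K_\nu$. Conversely, the
Hahn--Banach theorem gives a linear $\varphi$ which is dominated by the
sublinear function $y\mapsto\nu(y^+)$ and agrees with it at $x$. Such a
$\varphi$ is positive and belongs to $K_\nu$.

Regard $M$ as a compact convex subset of $\ell_2$ by means of the affine
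homeomorphism $\varphi\mapsto(2^{-k}\varphi(x_k))_k$. If $\nu_n\to\nu$, every
cluster point of $(K_{\nu_n})$ for the Hausdorff metric is a compact convex
set. By~\eqref{eq:support} it has the same support function as $K_\nu$, so it
equals $K_\nu$. The hyperspace of $M$ is compact, and therefore
$K_{\nu_n}\to K_\nu$. (For dual balls of pseudonorms, this kind of continuity
was observed in~\cite{CDDK2}.)

Let $r_\nu(\varphi)$ be the point of $K_\nu$ nearest to $\varphi\in M$ in the
Hilbert norm. If $(\nu_n,\varphi_n)\to(\nu,\varphi)$, every cluster point of
$r_{\nu_n}(\varphi_n)$ is a point of $K_\nu$ nearest to $\varphi$. By
uniqueness of nearest points, $(\nu,\varphi)\mapsto r_\nu(\varphi)$ is
continuous. Moreover, $r_\nu(M)=K_\nu$.

To secure (iii) we add a marker. Fix a compatible metric $d\le1$ on $N(G)$, a
non-empty proper clopen set $D\subseteq\Delta$, and a continuous surjection
$\pi'\colon D\to N(G)$. Define $c_\nu\in C(\Delta)$ to be $d(\nu,\pi'(s))$ at
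$s\in D$, and $1$ outside $D$. The map $\nu\mapsto c_\nu$ is continuous and
injective. Choose a continuous surjection $\pi\colon\Delta\to M$, identify
$\Delta$ with $\Delta\times\Delta$, and set
\[
 (A_\nu x)(s,t)=c_\nu(s)\,(Tx)\bigl(r_\nu(\pi(t))\bigr).
\]
This is a lattice homomorphism in $x$. Lemma~\ref{lem:pointwise}
and~\eqref{eq:support} give (i), and joint continuity in $(\nu,s,t)$ on a
compact space gives (ii). Every element of $\overline{A_\nu(G)}$ has the form
$(s,t)\mapsto c_\nu(s)f(t)$, and a non-zero such element determines $c_\nu$.
Since $A_\nu=0$ only for $\nu=0$, assertion (iii) follows.
\end{proof}

\begin{theorem}\label{thm:sigma2}
If $E$ is universal and $\Subl(E)$ has an admissible topology, there is an
injective $\Sig^0_2$-measurable translation $\Omega\colon N(G)\to\Subl(E)$.
\end{theorem}

\begin{proof}
Regard $\cC$ as a sublattice of $E$, and put
$\Omega(\nu)=\overline{A_\nu(G)}$. This is lattice isometric to $G_\nu$
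by (i), and $\Omega$ is injective by (iii). For open $U\subseteq E$, the set
\[
 \Omega^{-1}(\Hit(U))=\bigcup_{x\in G}\{\nu:A_\nu x\in U\}
\]
is open by (ii). Thus the preimage of $\Hit(U)\setminus\Hit(V)$ is
$F_\sigma$. By admissibility and second countability, so is the preimage of
every open set.
\end{proof}

Taking $G=P$ and composing with~\eqref{eq:ideal-seminorm} proves the first
assertion of Theorem~\ref{A}. The second follows by induction on $\alpha$.

Let $\mathcal P$ be the space of pseudonorms on the finitely supported
rational sequences, with pointwise convergence, and let $X_\mu$ be the Banach
space defined by $\mu\in\mathcal P$. Write $\SB(X)$ for the closed subspaces
of $X$. In~\cite{CDDK1}, a map as in the next corollary is constructed which
is $\Sig^0_3$-measurable, and a $\Sig^0_2$-measurable one is constructed on
the subspace of norms. Question~2 of that paper asks for a
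$\Sig^0_2$-measurable map on all pseudonorms with $X_\mu$
infinite-dimensional.

\begin{corollary}\label{cor:banach}
Let $X$ be an isometrically universal separable Banach space, and give
$\SB(X)$ an admissible topology. There is a $\Sig^0_2$-measurable map
$\mathcal P\to\SB(X)$ sending each $\mu$ to an isometric copy of $X_\mu$.
\end{corollary}

\begin{proof}
Extend $\mu$ to $c_{00}$ and put
$\nu(\sum a_ne_n)=\mu(\sum a_ne_n/\max\{1,\mu(e_n)\})$. This extends to a
seminorm on $\ell_1$ dominated by the norm. It defines the same Banach space
as $\mu$ and depends continuously on $\mu$. Take $M=B_{\ell_\infty}$ with the
weak-star topology, and $K_\nu=\{\varphi\in M:\varphi\le\nu\}$, whose support
function is $\nu$. As above, we obtain jointly continuous retractions
$r_\nu\colon M\to K_\nu$. The operators $A_\nu\colon\ell_1\to C(M)$ given by
$(A_\nu x)(\varphi)=r_\nu(\varphi)(x)$ satisfy (i) and (ii) of
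Proposition~\ref{prop:family}. Embed $C(M)$ in $X$ and argue as in
Theorem~\ref{thm:sigma2}.
\end{proof}

\section{The loss of one Borel level}\label{sec:B}

\subsection{A splitting problem}

For positive vectors $a,b,u$ in a Banach lattice $Y$, define
\[
 s_Y(a,b,u)=\inf\bigl\{\max\{\|a+v\|,\|b+u-v\|\}:v\in Y,\ 0\le v\le u\bigr\}.
\]
The proof of the following lemma merges two norm constraints into one
distance by using disjoint parts of $\Delta$. Reductions of this kind are
familiar from restricted Chebyshev centres in $C(K)$-spaces~\cite{SW}.

\begin{lemma}\label{lem:splitting}
Let $Y_n\to Y$ in $\Subl(\cC)$, and let $a_n,b_n,u_n\in(Y_n)_+$ converge in
norm to $a,b,u\in Y_+$. Then
\[
 s_Y(a,b,u)\le\liminf_n s_{Y_n}(a_n,b_n,u_n).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|a\|+\|b\|+\|u\|<1$. Put
$\sigma=s_Y(a,b,u)<1$, and suppose the inequality fails. After passing to a
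subsequence, we have $\delta\in(0,1/4)$ and $v_n\in Y_n$ with
$0\le v_n\le u_n$ and
\[
 \max\{\|a_n+v_n\|,\|b_n+u_n-v_n\|\}\le\sigma-4\delta.
\]
In the limit this gives
\begin{equation}\label{eq:slack}
 \|a\|,\|b\|\le\sigma-4\delta,\qquad\|a+b+u\|\le2\sigma-8\delta.
\end{equation}
For $v\in\cC$ let
\[
 F(v)=\max\bigl\{\bigl\|a+|v|\bigr\|,\ \bigl\|b+|v-u|\bigr\|\bigr\}.
\]
Discarding finitely many terms, we have $F(v_n)\le\sigma-3\delta$ and
$\|v_n\|\le1$. Replacing $v$ by $v^+\wedge u$ increases neither $|v|$ nor
$|v-u|$, so $\inf_YF=\sigma$. Fix $v\in Y$ with $0\le v\le u$ and
$F(v)<\sigma+\delta^2/20$.

Write $(p_1,y_1)=(a,v)$ and $(p_2,y_2)=(b,v-u)$. The $L_1$-norm is additive
on positive vectors, so for $z\in\cC$,
\begin{equation}\label{eq:F}
 F(v-z)=\max_{i=1,2}\ \max_{t\in\Delta}
 \bigl(\|p_i(t)\|_1+\|y_i(t)-z(t)\|_1\bigr).
\end{equation}
Put $f_i(t)=\|p_i(t)\|_1+\|y_i(t)\|_1$, and choose clopen sets $D_i$ with
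\[
 \{f_i\ge\sigma-\delta\}\subseteq D_i\subseteq\{f_i>\sigma-2\delta\}.
\]
Since $f_1(t)+f_2(t)=\|(a+b+u)(t)\|_1$, these two sets are disjoint
by~\eqref{eq:slack}. For $t\in D_i$ put $m(t)=\|y_i(t)\|_1$. Again
by~\eqref{eq:slack}, $2\delta<m(t)<1$. Define $w\in B_{\cC}$ by
\[
 w(t)=\begin{cases}y_i(t)/m(t),&t\in D_i,\\0,&t\notin D_1\cup D_2.\end{cases}
\]

Let $z_n=v-v_n$, so that $\|z_n\|\le2$. For $t\in D_i$,
formula~\eqref{eq:F} gives
\[
 \|y_i(t)-z_n(t)\|_1\le\sigma-3\delta-\|p_i(t)\|_1<m(t)-\delta.
\]
Hence the vector
\[
 w(t)-\tfrac14z_n(t)
 =\bigl(1-\tfrac14m(t)\bigr)w(t)+\tfrac14\bigl(y_i(t)-z_n(t)\bigr)
\]
has norm at most $1-\delta/4$. Outside $D_1\cup D_2$, the left-hand side has
norm at most $1/2$. Thus $\|w-z_n/4\|\le1-\delta/4$. Moreover,
$\dist(z_n,Y_n)=\dist(v,Y_n)\to0$. Wijsman convergence now yields
$\dist(w,Y)\le1-\delta/4$.

Choose $z\in Y$ with $\|w-z\|\le1-\delta/5$, so that $\|z\|\le2$, and put
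$\lambda=\delta/4$. For $t\in D_i$,
\[
 y_i(t)-\lambda z(t)=(m(t)-\lambda)w(t)+\lambda(w(t)-z(t))
\]
has norm at most $m(t)-\delta^2/20$. Therefore
\[
 \|p_i(t)\|_1+\|y_i(t)-\lambda z(t)\|_1\le
 \begin{cases}
 F(v)-\delta^2/20,&t\in D_i,\\
 \sigma-\delta+2\lambda,&t\notin D_i.
 \end{cases}
\]
Both bounds are smaller than $\sigma$. By~\eqref{eq:F},
$F(v-\lambda z)<\sigma$, which contradicts $\inf_YF=\sigma$.
\end{proof}

\subsection{Independent open classes}

For $0<q\le1/2$, call $(a,b,u)\in Y_+^3$ a \emph{$q$-triple} if
\[
 \|a\|\le1,\qquad\|b\|\le1,\qquad\|u\|\le\tfrac12,\qquad\|a+b\|\le1+q.
\]
Note that then $\|a+b+u\|\le2$. Let $j_q(Y)$ be the supremum of $s_Y$ over
all $q$-triples in $Y$. This is an invariant of lattice isometry.

\begin{corollary}\label{cor:lsc}
The function $j_q$ is lower semicontinuous on $\Subl(\cC)$.
\end{corollary}

\begin{proof}
Let $Y_n\to Y$. Approximate a $q$-triple of $Y$ by triples from $Y_n$, take
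moduli, and multiply by scalars tending to $1$ so as to obtain $q$-triples.
Now apply Lemma~\ref{lem:splitting}.
\end{proof}

For $0<r\le1/2$, consider the coordinatewise ordered lattices
\[
 X_r=\bigl(\R^2,\ \|(s,t)\|=\max\{|t|,|s|+r|t|\}\bigr),\qquad
 Z=\R\oplus_\infty\ell_1^2.
\]
The map $(s,t)\mapsto(t,s,rt)$ embeds $X_r$ lattice isometrically into $Z$.

\begin{lemma}\label{lem:blocks}
Let $q,r\in(0,1/2]$.
\begin{enumerate}
\item[(a)] $j_q\bigl((\bigoplus_lY_l)_{c_0}\bigr)=\sup_lj_q(Y_l)$ for any
finite or countable family of Banach lattices.
\item[(b)] $j_q(Z)\le1$.
\item[(c)] We have
\[
 j_q(X_r)\le\gamma_q(r):=
 \max\Bigl\{1,\frac{1+\min\{q,r\}+r/2}{1+r}\Bigr\},
\]
with equality when $r=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coordinates of a $q$-triple are $q$-triples. Vectors $v_l\in[0,u_l]$
can be chosen independently, and $(v_l)$ automatically belongs to the
$c_0$-sum. This gives one inequality. Triples supported in one summand give
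the other.

(b) In an AL-space, a $q$-triple satisfies $\|u\|\le(1-\|a\|)+(1-\|b\|)$. A
suitable multiple $v=\lambda u$, $\lambda\in[0,1]$, then shows that
$j_q\le1$. Apply (a) to $\R$ and $\ell_1^2$.

(c) Put $\varphi(s,t)=t$ and $\psi(s,t)=s+rt$. On the positive cone of $X_r$
the norm is $\max\{\varphi,\psi\}$, and $r\varphi\le\psi$. Let $(a,b,u)$ be a
$q$-triple, put $c=\gamma_q(r)$, and define the non-negative numbers
\[
 \alpha=\min\Bigl\{c-\varphi(a),\frac{c-\psi(a)}r\Bigr\},\qquad
 \beta=\min\Bigl\{c-\varphi(b),\frac{c-\psi(b)}r\Bigr\}.
\]
We claim that $\alpha+\beta\ge\varphi(u)$. If both minima are attained at the
first entry, or both at the second, this follows from $\|a+b+u\|\le2c$ and
$r\varphi(u)\le\psi(u)$. By symmetry, the remaining case requires
\[
 r\varphi(a)+\psi(b)+r\varphi(u)\le(1+r)c.
\]
This holds because
$r\varphi(a)+\psi(b)\le\min\{1+r,\psi(a+b)\}\le1+\min\{q,r\}$ and
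$\varphi(u)\le1/2$.

By the claim, the second coordinate of $u$ can be divided between $a$ and $b$
so that both norms remain at most $c$. The first coordinate of $u$ affects
only $\psi$. Since $\psi(a+b+u)\le2c$, it too can be divided without
exceeding $c$. Thus $s_{X_r}(a,b,u)\le c$.

For $r=q$, take the $q$-triple $a=(0,1)$, $b=(1,0)$, $u=(0,1/2)$. Every
$v=(0,t)\in[0,u]$ satisfies
\[
 q\|a+v\|+\|b+u-v\|\ge q(1+t)+1+q(\tfrac12-t)=1+\tfrac32q.
\]
One of the two norms is therefore at least $(1+3q/2)/(1+q)=\gamma_q(q)$.
\end{proof}

The fraction defining $\gamma_q(r)$ is strictly increasing on $(0,q]$ and
strictly decreasing on $[q,1/2]$, and it exceeds $1$ at $r=q$. Put
$q_i=1/(i+1)$ for $i\in\N$. Each $q_i$ is isolated in this sequence, so we
can choose $c_i$ with
\begin{equation}\label{eq:threshold}
 \max\Bigl\{1,\ \sup_{k\ne i}j_{q_i}(X_{q_k})\Bigr\}<c_i<j_{q_i}(X_{q_i}).
\end{equation}

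\begin{proposition}\label{prop:universal}
For every $n\ge1$ there are invariant classes $\mathscr U^n_i$, $i\in\N$,
which are $\Sig^0_n$ in $\Subl(\cC)$ and have the following property. For any
$\Sig^0_{n+1}$ subsets $S_i$ of a Polish space $\Xi$, there is a continuous
map $f\colon\Xi\to\Ideal(P)$ such that
\[
 P/f(\xi)\in\mathscr U^n_i\iff\xi\in S_i\qquad(\xi\in\Xi,\ i\in\N).
\]
\end{proposition}

\begin{proof}
For $n=1$ let $\mathscr U^1_i=\{Y:j_{q_i}(Y)>c_i\}$, which is open in
$\Subl(\cC)$ by Corollary~\ref{cor:lsc}. Write $S_i=\bigcup_lF_{i,l}$ with
$F_{i,l}$ closed, and choose continuous functions $d_{i,l}\colon\Xi\to[0,1]$
with zero sets $F_{i,l}$. Let $W$ be the $c_0$-sum of copies of $Z$ indexed
by the pairs $(i,l)$. In the copy with index $(i,l)$, take the vectors
\[
 (0,1,0),\qquad(1,0,q_i),\qquad d_{i,l}(\xi)\,(1,0,0).
\]
They generate a copy of $X_{q_i}$ if $\xi\in F_{i,l}$, and all of $Z$
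otherwise. Together they generate the $c_0$-sum $Y_\xi$ of these blocks. By
Lemma~\ref{lem:blocks} and~\eqref{eq:threshold}, $Y_\xi\in\mathscr U^1_i$
exactly when one of its blocks is $X_{q_i}$, that is, when $\xi\in S_i$.
Lemma~\ref{lem:generators} supplies $f$.

For the inductive step, fix a bijection
$\langle\cdot,\cdot\rangle\colon\N^2\to\N$. Let $\mathscr U^{n+1}_i$ be the
union over $l$ of the complements of the classes
$\mathscr U^n_{\langle i,l\rangle}$. It is $\Sig^0_{n+1}$ in $\Subl(\cC)$.
Given $\Sig^0_{n+2}$ sets $S_i$, write
$S_i=\bigcup_l(\Xi\setminus S'_{\langle i,l\rangle})$ with each $S'_k$ in
$\Sig^0_{n+1}$. The map $f$ associated with the sequence $(S'_k)$ has the
required property.
\end{proof}

The class $\mathscr U^n_1$ is thus $\Sig^0_n$ in $\Subl(\cC)$ and
$\Sig^0_{n+1}$-hard in $\Ideal(P)$. It is $\Sig^0_{n+1}$ in $\Ideal(P)$ by
Theorem~\ref{A}. For $n=1$ we obtain an open set whose preimage under every
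translation $\Ideal(P)\to\Subl(\cC)$ fails even to be $G_\delta$. This proves
Theorem~\ref{B}.

\section{An ambient lattice with a continuous translation}\label{sec:C}

We now seek an ambient lattice in which the new vectors of nearby sublattices
do not help to approximate any fixed vector. The construction is modelled on
Lipschitz-free spaces, and uses the logarithmic cut-off familiar from the
theory of Lipschitz functions~\cite{Weaver}. The cut-off will interpolate
between the two halves of an amalgam. That amalgam is the standard
conditionally independent one; compare~\cite{BBH}.

\begin{lemma}\label{lem:amalgam}
Let $L$ be a separable AL-space, $L_0$ a closed sublattice, and $g\in B_{L^*}$
a functional vanishing on $L_0$. There are a separable AL-space $L'$,
isometric lattice embeddings $i_0,i_1\colon L\to L'$ which agree on $L_0$, and
$g'\in B_{(L')^*}$ such that $g'i_0=0$ and $g'i_1=g$.
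\end{lemma}

\begin{proof}
After a change of density we may write $L=L_1(S,m)$ and
$L_0=L_1(S_0,\mathcal G,m)$. Here $m$ is a finite measure on a standard Borel
space $S$, and $\mathcal G$ is a $\sigma$-algebra of Borel subsets of a Borel
set $S_0\subseteq S$. Regard $g$ as a function bounded by $1$. Then
$\mathbb E(g\mid\mathcal G)=0$ on $S_0$.

Let $(m_s)$ be regular conditional probabilities on $S_0$ given $\mathcal G$,
and put $m'=\int_{S_0}m_s\otimes m_s\,dm(s)$. Both marginals of $m'$ equal
$m|_{S_0}$, and $f(s_0)=f(s_1)$ holds $m'$-almost everywhere for $f\in L_0$.
For $f\in L$,
\[
 \int f(s_0)g(s_1)\,dm'
 =\int_{S_0}\mathbb E(f\mid\mathcal G)\,\mathbb E(g\mid\mathcal G)\,dm=0.
\]
Put $S_1=S\setminus S_0$ and $L'=L_1(m')\oplus_1L_1(S_1)\oplus_1L_1(S_1)$. The
conclusion holds with
\[
 i_0f=(f(s_0),f|_{S_1},0),\quad i_1f=(f(s_1),0,f|_{S_1}),\quad
 g'=(g(s_1),0,g|_{S_1}).\qedhere
\]
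\end{proof}

\begin{theorem}\label{thm:embedding}
For every separable Banach lattice $G\ne\{0\}$ there are a separable Banach
lattice $E_G$ and a translation $N(G)\to\Subl(E_G)$ which is a topological
embedding.
\end{theorem}

\begin{proof}
\emph{The lattice.} With $(x_k)$ and $A_\nu$ as in Section~\ref{sec:A}, put
\[
 \rho(\nu,\nu')=\sum_{k\ge1}2^{-k}\|A_\nu x_k-A_{\nu'}x_k\|\le2.
\]
By Proposition~\ref{prop:family}, $\rho$ is a continuous metric on the
compact space $N(G)$, so it induces the topology. Call a family
$h=(h_\nu)_{\nu\in N(G)}$ of lattice homomorphisms $G\to L_1$ a \emph{test}
if
\begin{equation}\label{eq:test}
 \|h_\nu x\|\le\nu(x),\qquad
 \|h_\nu x_k-h_{\nu'}x_k\|\le2^k\rho(\nu,\nu')
\end{equation}
for all $x,k,\nu,\nu'$. A family with these properties and with values in any
separable AL-space becomes a test once that space is embedded into $L_1$.

Let $\mathscr H$ be the set of all tests, and define lattice homomorphisms
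\[
 R_\nu\colon G\longrightarrow\ell_\infty(\mathscr H;L_1),\qquad
 R_\nu x=(h_\nu x)_{h\in\mathscr H}.
\]
For every $t\in\Delta$, the maps $x\mapsto(A_\nu x)(t)$ form a test. Hence
$\|R_\nu x\|=\nu(x)$, and $Y_\nu=\overline{R_\nu(G)}$ is lattice isometric to
$G_\nu$. The family $(R_\nu)$ itself satisfies~\eqref{eq:test}, so
$\nu\mapsto R_\nu x$ is continuous for each $x$. The closed sublattice $E_G$
generated by all the $Y_\nu$ is therefore separable.

\smallskip
\emph{Injectivity.} Let $\nu_0\ne\nu_1$, where we may assume $\nu_0\ne0$.
Choose $x$ and $t$ with $(A_{\nu_0}x)(t)\ne0$. The maps
$h_\nu y=\frac13\rho(\nu,\nu_1)(A_\nu y)(t)$ form a test, because
\[
 \|h_\nu x_k-h_{\nu'}x_k\|\le\tfrac13(1+2\cdot2^k)\rho(\nu,\nu').
\]
The corresponding coordinate vanishes on $Y_{\nu_1}$ but not on $Y_{\nu_0}$.

\smallskip
\emph{Continuity.} For $w\in E_G$, the function
$\nu\mapsto\dist(w,Y_\nu)=\inf_x\|w-R_\nu x\|$ is upper semicontinuous. We
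prove lower semicontinuity at a point $\nu_0$. By density we may assume that
$w$ lies in the vector sublattice generated by
$R_{\nu_1}(G),\dots,R_{\nu_m}(G)$ for some $\nu_1,\dots,\nu_m\in N(G)$.

Choose $\mu\in B_{E_G^*}$ vanishing on $Y_{\nu_0}$, with
$\mu(w)=\dist(w,Y_{\nu_0})$. The lattice seminorm $y\mapsto|\mu|(|y|)$ on
$E_G$ defines a separable AL-space $L$ and a contractive lattice homomorphism
$H\colon E_G\to L$. We have $\mu=gH$ for some $g\in B_{L^*}$. The maps
$h_\nu=HR_\nu$ satisfy~\eqref{eq:test}, and $g$ vanishes on
$L_0=\overline{h_{\nu_0}(G)}$. Take $L',i_0,i_1,g'$ from
Lemma~\ref{lem:amalgam}. Since $i_0h_{\nu_0}=i_1h_{\nu_0}$,
\begin{equation}\label{eq:copies}
 \|i_0h_\nu x_k-i_1h_\nu x_k\|
 \le2\|h_\nu x_k-h_{\nu_0}x_k\|\le2^{k+1}\rho(\nu,\nu_0).
\end{equation}

Fix $\varepsilon>0$, and choose $\delta>0$ with $\delta\le\rho(\nu_j,\nu_0)$
whenever $\nu_j\ne\nu_0$. Put $\chi(0)=0$ and
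\[
 \chi(r)=\min\bigl\{1,\max\{0,1+\varepsilon\log(r/\delta)\}\bigr\}
 \qquad(r>0).
\]
This function is non-decreasing. It vanishes on
$[0,\delta e^{-1/\varepsilon}]$ and equals $1$ on $[\delta,\infty)$. As
$r\log(r'/r)\le r'-r$,
\begin{equation}\label{eq:cutoff}
 r\bigl(\chi(r')-\chi(r)\bigr)\le\varepsilon(r'-r)\qquad(0\le r\le r').
\end{equation}
Define lattice homomorphisms $h'_\nu\colon G\to L_1((0,1);L')$ by
\[
 (h'_\nu x)(\tau)=
 \begin{cases}
 i_1h_\nu x,&\tau\le\chi(\rho(\nu,\nu_0)),\\
 i_0h_\nu x,&\tau>\chi(\rho(\nu,\nu_0)).
 \end{cases}
\]
Clearly $\|h'_\nu x\|\le\nu(x)$. Suppose that
$r=\rho(\nu,\nu_0)\le r'=\rho(\nu',\nu_0)$. The maps $h'_\nu$ and $h'_{\nu'}$
use the same embedding except on an interval of length $\chi(r')-\chi(r)$. By
\eqref{eq:copies}, \eqref{eq:cutoff}, and $r'-r\le\rho(\nu,\nu')$,
\begin{align*}
 \|h'_\nu x_k-h'_{\nu'}x_k\|
 &\le\|h_\nu x_k-h_{\nu'}x_k\|+2^{k+1}r\bigl(\chi(r')-\chi(r)\bigr)\\
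 &\le(1+2\varepsilon)\,2^k\rho(\nu,\nu').
\end{align*}
Thus $h'/(1+2\varepsilon)$ is a test. Its coordinate map, multiplied by
$1+2\varepsilon$, is a lattice homomorphism $H'\colon E_G\to L_1((0,1);L')$
with $\|H'\|\le1+2\varepsilon$ and $H'R_\nu=h'_\nu$ for all $\nu$.

For $j=1,\dots,m$, the function $h'_{\nu_j}x$ is constant with value
$i_1HR_{\nu_j}x$. Indeed, either $\chi(\rho(\nu_j,\nu_0))=1$, or
$\nu_j=\nu_0$ and the two embeddings agree on $h_{\nu_j}x$. Since $H'$ and
$i_1H$ are lattice homomorphisms, $H'w$ is constant with value $i_1Hw$. If
$\rho(\nu,\nu_0)\le\delta e^{-1/\varepsilon}$, then $H'R_\nu x$ is constant
with value $i_0h_\nu x$. For such $\nu$ and every $x\in G$,
\[
 (1+2\varepsilon)\|w-R_\nu x\|\ge\|i_1Hw-i_0h_\nu x\|
 \ge g'(i_1Hw-i_0h_\nu x)=\mu(w).
\]
Hence $\dist(w,Y_\nu)\ge\dist(w,Y_{\nu_0})/(1+2\varepsilon)$ on a
neighbourhood of $\nu_0$, which proves lower semicontinuity.

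The map $\nu\mapsto Y_\nu$ is therefore a continuous injection of a compact
space into $\Subl(E_G)$, and so is a topological embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $\mathcal E=E_P$, and compose the embedding of
Theorem~\ref{thm:embedding} with~\eqref{eq:ideal-seminorm}. The lattice
$\mathcal E$ is universal because it contains a copy of every quotient of
$P$.

Now let $E$ be universal. Regard $\mathcal E$ as a sublattice of $E$, and let
$Q\colon E\to E/\mathcal E$ be the Banach-space quotient map. By the
Bartle--Graves theorem~\cite{BG}, $Q$ has a continuous right inverse
$\theta$, and we may assume $\theta(0)=0$. Put $p(x)=x-\theta(Qx)$. Then
$x\mapsto(p(x),Qx)$ is a homeomorphism of $E$ onto
$\mathcal E\times E/\mathcal E$, so
\[
 d(x,y)=\|p(x)-p(y)\|+\|Qx-Qy\|
\]
is a complete compatible metric on $E$. For $Y\in\Subl(\mathcal E)$ we have
\[
 d(x,Y)=\dist(p(x),Y)+\|Qx\|.
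\]
The inclusion $\Subl(\mathcal E)\to\Subl(E)$ is thus continuous for the
Wijsman topology of $d$, and composition gives a continuous translation
$\Ideal(P)\to\Subl(E)$. This topology is admissible, so it has continuous
dense selections. Applying Lemma~\ref{lem:generators} to them gives a
continuous translation in the other direction.
\end{proof}

\section{Strict monotonicity and further questions}\label{sec:D}

\subsection{A reduction from trees}

Strict monotonicity is coanalytic in $\Subl(E)$ by
\cite[Theorem~8.5]{Niw}, and hence in $\Ideal(P)$ by Theorem~\ref{A}.
Kechris~\cite{Kechris97} proved that a coanalytic subset of a Polish space
which is complete for Borel reductions is complete for continuous ones. It
therefore suffices to give a Borel reduction from the well-founded trees. As
in Bossard's completeness results~\cite{Bossard}, we attach a norm to each
tree.

\begin{proof}[Proof of Theorem~\ref{D}]
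Let $I=\N^{<\omega}\cup\{*\}$, and fix weights $\pi_i>0$, $i\in I$, with sum
$1$. For $x\in\ell_1(I)$, a node $s\in\N^{<\omega}$, and a non-empty tree $T$
on $\N$, put
\[
 p_s(x)=\sum_{k=1}^{|s|}2^{-k}|x_{s|k}|+2^{-|s|}\sum_{i\in I}\pi_i|x_i|,
 \qquad\nu_T(x)=\sup_{s\in T}p_s(x).
\]
Each $p_s(x)$ is a weighted average of the numbers $|x_i|$, so
$\nu_T\le\|\cdot\|_\infty$. The map $T\mapsto\nu_T$ is Borel into
$N(\ell_1(I))$. Let $X_T$ be the lattice coded by $\nu_T$. By
Theorem~\ref{thm:sigma2} and the map $\Psi_E$, it has Borel-chosen codes in
both $\Subl(E)$ and $\Ideal(P)$. We show that $X_T$ is strictly monotone
exactly when $T$ is well founded.

The seminorms $p_s$, $s\in T$, extend to $X_T$. They are additive on the
positive cone, and their supremum is the norm. Each is equivalent to
$p_\varnothing$. Hence if one of them vanishes at $x$ then all do, and $x=0$.

Suppose that $T$ has an infinite branch $b$. The series
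$x=\sum_{k\ge1}e_{b|k}$ converges in $X_T$, since any finite sum of its terms
with $k>n$ has norm at most $2^{-n}+\sum_{k>n}\pi_{b|k}$. We have
$\|x+e_*\|\le1$, while $\|x\|\ge p_{b|n}(x)\ge1-2^{-n}$ for every $n$. Thus
$\|x+e_*\|=\|x\|$, and $X_T$ is not strictly monotone.

Suppose that $T$ is well founded. We claim that $\sup_{s\in T}p_s(x)$ is
attained for every $x\in X_T$. Otherwise $x\ne0$, and there are distinct
$s_n\in T$ with $p_{s_n}(x)\to\|x\|$. By well-foundedness, some node $s$ is
maximal among those extended by infinitely many $s_n$. After passing to a
subsequence, $s_n$ extends $s^\frown k_n$ with the $k_n$ distinct. For
finitely supported $y$, the formula for $p_s$ gives
\[
 \limsup_np_{s_n}(y)\le p_s(y)-2^{-|s|-1}p_\varnothing(y).
\]
All these seminorms are $1$-Lipschitz on $X_T$, so the inequality extends to
$y=x$. It gives $\|x\|<p_s(x)$, a contradiction. Finally, if $0<y\le x$,
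choose $s\in T$ with $\|x-y\|=p_s(x-y)$. Then
\[
 \|x-y\|=p_s(x)-p_s(y)<\|x\|.\qedhere
\]
\end{proof}

\subsection{Open questions}

By Theorem~\ref{C} and \cite[Theorem~6.2]{Niw}, each of $\Ideal(P)$ and
$\Subl(\mathcal E)$ embeds topologically into the other by a translation. We
do not know whether, for some universal lattice $E$, there is a translation
which is a homeomorphism of $\Ideal(P)$ onto $\Subl(E)$. Theorem~\ref{B}
excludes $E=\cC$. A natural candidate is Tursi's universal homogeneous
lattice~\cite{TursiHom}, for which we have not decided whether the
norm-Wijsman topology admits a continuous reverse translation.

\end{document}
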